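\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\title{Exceptional sets at infinity for two-phase semilinear elliptic equations on hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}

\newcommand{\del}{\partial}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a double-well potential. Birindelli and Mazzeo showed that a bounded solution of
$\Delta u = F'(u)$ on $\HH^n$ is one-dimensional if it converges locally uniformly to $-1$ and $+1$
on two complementary hemispheres at infinity. We prove that convergence along a sequence on each
radius is enough, and that even this may fail on an arbitrary set of Hausdorff dimension less than a
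critical value $d(F)$. If $F$ is even, then $n-2 < d(F) < n-1$, and neither bound can be improved.
For general $F$ we obtain $d(F) > \max\{n-3,0\}$ and show that $d(\mu F) \to n-2$ as $\mu \to \infty$.
\end{abstract}

\section{Introduction}
A bounded entire solution of the Allen--Cahn equation $\Delta u = u^3-u$ describes two phases separated
by a transition layer. A basic question is how much must be known at infinity to force this
layer to be flat. In $\RR^n$ it suffices that $u \to \pm 1$ uniformly as $z_n \to \pm\infty$.
This is the Gibbons conjecture, proved in \cite{bbg,bhm,fa}; see \cite{lee} for a recent strengthening.
Convergence along each vertical line does not suffice, at least when $n \geq 9$ \cite{dkw}.
We show here that in hyperbolic space no uniformity is needed, and that a large set of directions
may be ignored altogether.

We consider bounded solutions on all of $\HH^n$, $n \geq 2$, of
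\begin{equation}
\Delta u = f(u), \qquad f = F',
\label{eq:main}
\end{equation}
under the hypotheses of Birindelli and Mazzeo \cite{bm}:
\begin{equation}
\begin{array}{l}
F \in \mathcal C^2(\RR), \quad F(\pm 1) = 0, \quad F''(\pm 1) > 0, \quad F(s) \to \infty \ \mbox{as}\ |s| \to \infty, \\
f > 0 \ \mbox{on}\ (-1,0) \cup (1,\infty), \qquad f < 0 \ \mbox{on}\ (-\infty,-1) \cup (0,1).
\end{array}
\label{eq:F}
\end{equation}
Let $t$ be the signed distance from a totally geodesic hyperplane $P$, and let $S_\pm$ be the open caps
in $S^{n-1} = \del_\infty \HH^n$ on which $t \to \pm\infty$. There is a solution $U(t)$, the layer, with
$U(\pm\infty) = \pm 1$. Concerning the two wells, Theorem 1.2 of \cite{bm} makes two assertions.
A solution which tends to $\eta = \pm 1$ uniformly at infinity is constant, and a solution which tends
to $\pm 1$ uniformly on compact subsets of $S_\pm$ is a function of $t$.

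Later work has produced many other solutions. Pisante and Ponsiglione \cite{pp} prescribe the values $\pm 1$
on any two disjoint open sets when $F$ is even, and Mazzeo and S\'aez \cite{ms} glue together widely separated layers.
The symmetry theorem has a fractional analogue \cite{gss}, and solutions constant on horospheres are studied
on Cartan--Hadamard manifolds in \cite{oj}. Smallness conditions of Hausdorff type at infinity appear in the work of
Cavalcante, Espinar and Mar\'in \cite{cem}, who obtain nonexistence theorems for Dirichlet problems from linear
eigenvalue estimates. A linear comparison of this kind, applied directly to $1-u$, requires $f$ to be small.
We place no restriction on the size of $f$.

In the ball model, we say that $u$ {\it clusters at $\eta$} at a point $\xi \in S^{n-1}$ if
$u(r_j\xi) \to \eta$ for some sequence $r_j \nearrow 1$. We say that $u$ {\it tends to $\eta$} at $\xi$
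if $u(z) \to \eta$ as $z \to \xi$ without restriction. Dimension always means Hausdorff dimension.

\begin{theo}
Let $F$ satisfy (\ref{eq:F}). There is a number $d > 0$ such that the following holds for every bounded
solution $u$ of (\ref{eq:main}) and every set $X \subset S^{n-1}$ with $\dim X < d$.
\begin{itemize}
\item[i)] Let $\eta = \pm 1$ and let $\Omega \subset S^{n-1}$ be open. If $u$ clusters at $\eta$ at each point of
$\Omega \setminus X$, then $u$ tends to $\eta$ at each point of $\Omega$. If $\Omega = S^{n-1}$, then $u \equiv \eta$.
\item[ii)] If $u$ clusters at $-1$ at each point of $S_- \setminus X$ and at $+1$ at each point of $S_+ \setminus X$,
then $u = U(t)$.
\end{itemize}
Let $d(F)$ be the largest such number. Then
\[
d(F) > n-2
\]
if $F$ is even, if $\sqrt F$ is concave on $[-1,1]$, or if $n=2$. In all cases $d(F) > n-3$.
\label{th:sym}
\end{theo}

The set $X$ need not be closed. For the Allen--Cahn equation, with any length scale, it may be any set of dimension
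$n-2$, for example a countable dense union of hypersurfaces. Our second theorem shows that $n-2$ is the correct
threshold, and that convergence almost everywhere is never sufficient.

\begin{theo}
Let $F$ satisfy (\ref{eq:F}).
\begin{itemize}
\item[i)] There are a compact set $K \subset S_+$ with $\dim K < n-1$ and two bounded solutions $u_1$, $u_2$ of
(\ref{eq:main}) with these properties. The solution $u_1$ is nonconstant and tends to $+1$ on $S^{n-1} \setminus K$.
The solution $u_2$ tends to $-1$ on $S_-$ and to $+1$ on $S_+ \setminus K$, and is not a function of $t$.
\item[ii)] Given $s > n-2$, the same holds with $\dim K \leq s$ for the potential $\mu F$, for all sufficiently large $\mu$.
\end{itemize}
\label{th:ex}
\end{theo}

\begin{cor}
For every $F$ satisfying (\ref{eq:F}) we have $d(F) < n-1$, and
\[
\lim_{\mu \to \infty} d(\mu F) = n-2, \qquad \lim_{\mu \to 0} d(\mu F) = n-1.
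\]
\label{co:lim}
\end{cor}

The reason for the bound $n-2$ is simplest to see when $F$ is even and $n \geq 3$. The function $w = U^{-1}(u)$ is
$1$-Lipschitz, and it follows that $\phi = \sech^{n-2}(\max\{w,0\})$ satisfies
\[
\Delta \phi + (n-2)\phi \geq 0,
\]
however large $f$ is. The indicial roots of this operator are $1$ and $n-2$, and a small change in $\phi$ pushes the
larger root above $n-2$. This forces the set where $u$ is not close to $1$ to branch at a definite rate.

Several of the tools are borrowed. We use the sliding method as in \cite{bhm}, with layers serving as barriers
as in \cite{pp}. The Lipschitz bound is a hyperbolic form of Modica's estimate \cite{mo}, and we prove it by the two-point method
of Andrews and Xiong \cite{ax}. The passage from branching to dimension follows Bishop and Jones \cite{bj}. For general $F$ we use
the stress-energy tensor, in the way that the first variation is used for minimal varieties in \cite{an}.

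One case remains open. When $n \geq 3$, our proof gives i) of Theorem \ref{th:sym} with $d > n-2$ for at least one
of the two wells of every $F$. For the other well it needs the inequality (\ref{eq:adm}) below, and we do not know whether
$d(F) > n-2$ holds without it. We also do not treat the parts of \cite[Theorem 1.2]{bm} in which $u$ tends to the unstable
value $0$.

\section{ODE solutions}
Throughout, $m = n-1$. The layer solves
\begin{equation}
U'' + m \tanh t\, U' = f(U), \qquad U(\pm\infty) = \pm 1.
\label{eq:U}
\end{equation}
A solution with values in $(-1,1)$ exists by \cite[Theorem 1.1]{bm}, and we fix one. Lemma \ref{le:slide} below,
which relies only on \S 2.1 and Lemma \ref{le:basic}, shows that any two such solutions dominate each other. Hence $U$ is unique, and it is odd when $F$ is even.

\subsection{The layer}
Set
\[
E = \tfrac12 (U')^2 - F(U), \qquad \theta = \sup_{\RR} \frac{E}{E + 2F(U)}.
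\]

\begin{lemme}
We have $U' > 0$ and $0 \leq E \leq C F(U)$, so $\theta < 1$. If $F$ is replaced by $\mu F$, then $\theta \to 0$ as $\mu \to \infty$.
\label{le:E}
\end{lemme}
\noindent{\bf Proof:} We work with $\mu F$. Since $E' = -m \tanh t\, (U')^2$ and $E(\pm\infty) = 0$, we have $E \geq 0$.
Therefore $U'$ never vanishes. Regard $E$ as a function of $s = U(t)$. Then $|dE/ds| \leq m\sqrt{2\mu F + 2E}$, and $F(s)$ is
comparable to $(1-|s|)^2$. For $s \geq 0$, the maximum $\bar E$ of $E$ on $[s,1]$ thus satisfies
\[
\bar E \leq m(1-s)\sqrt{C\mu(1-s)^2 + 2\bar E}, \qquad \mbox{so} \qquad \bar E \leq C(1+\sqrt\mu)(1-s)^2.
\]
The case $s \leq 0$ is the same. Hence $E \leq C(1+\sqrt\mu)F$, with $C$ independent of $\mu$. \hfill $\Box$

\begin{lemme}
For each $b > 0$ there is an $\e(b) > 0$ such that, for $0 < \e \leq \e(b)$ and all $s \in \RR$,
\begin{equation}
\begin{array}{l}
U''(s) + m \tanh(s+b)\, U'(s) > f(U(s) - \e), \\
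U''(s) + m \tanh(s-b)\, U'(s) < f(U(s) + \e).
\end{array}
\label{eq:strict}
\end{equation}
\end{lemme}
\noindent{\bf Proof:} The first inequality says that the sum of $m(\tanh(s+b) - \tanh s)U'$ and $f(U) - f(U-\e)$ is positive.
The first term is always positive. Since $f'(\pm 1) > 0$, so is the second when $|s| \geq s_0$ and $\e$ is small.
For $|s| \leq s_0$, the first term is bounded below and the second is $O(\e)$. The other inequality is proved in the same way. \hfill $\Box$

\subsection{A linear equation}
The bound $n-2$ for the well $+1$ depends on the inequality
\begin{equation}
\tanh t\, f(U(t)) < U'(t) \qquad \mbox{for all}\ t \geq 0.
\label{eq:adm}
\end{equation}

\begin{lemme}
The inequality (\ref{eq:adm}) holds if $U(0) \geq 0$, and in particular if $F$ is even. It also holds if $\sqrt F$ is concave on $[-1,1]$.
\label{le:adm}
\end{lemme}
\noindent{\bf Proof:} In the first case $f(U(t)) \leq 0$ for $t \geq 0$. In the second, put $q = \sqrt{2F}$, so that $f = qq'$,
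and $\zeta = \log(U'/q(U))$. By Lemma \ref{le:E}, $\zeta$ is bounded and nonnegative. If (\ref{eq:adm}) fails at $t_1 > 0$,
then $c = q'(U(t_1))$ satisfies $c \tanh t_1 \geq 1$. For $t \leq t_1$, concavity gives
\[
\zeta' = -2q'(U)\sinh\zeta - m\tanh t \leq -2c\zeta - m \tanh t.
\]
Consequently
\[
0 \leq e^{2ct_1}\zeta(t_1) \leq -m \int_{-\infty}^{t_1} e^{2ct}\tanh t\, dt \leq m\left(\frac{1}{4c^2} - \frac{\tanh^2 t_1}{2}\right) < 0,
\]
a contradiction. \hfill $\Box$

\begin{lemme}
Suppose that $n \geq 3$ and (\ref{eq:adm}) holds. Then there are $\Lambda \in (0,m-1)$, $\delta > 0$, $T > 0$ with $U(T) > 0$,
and a strictly decreasing function $k$ on $[-\delta,T]$, such that $k(-\delta) = 1$, $k'(-\delta) = 0$, $k(T) = 0$, and
\begin{equation}
k'' + m \tanh t\, k' + \Lambda k = 0, \qquad k'\, \frac{f(U)}{U'} + \Lambda k \geq 0.
\label{eq:k}
\end{equation}
\label{le:k}
\end{lemme}
\noindent{\bf Proof:} Solve the equation with the stated data at $-\delta$, first with $\Lambda = m-1$. In this case
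$\cosh t\, k' + (m-1)\sinh t\, k$ is constant, which gives
\[
(k \cosh^{m-1} t)' = -(m-1)\sinh\delta\, \cosh^{m-2} t.
\]
Since $m \geq 2$, the function $k$ has a first zero $T$, and this zero is simple. As $\delta \to 0$, we have $k \to \sech^{m-1} t$ in
$\mathcal C^1$ on compact sets, and $T \to \infty$.

Fix $t_1 > 0$ with $U(t_1) > 0$. The second expression in (\ref{eq:k}) converges to
\[
(m-1)\sech^{m-1} t\, \bigl(1 - \tanh t\, f(U)/U'\bigr),
\]
which is positive on $[0,t_1]$. So for small $\delta$ it is positive on $[-\delta,t_1]$, and $T > t_1$. Both facts, and the existence of $T$,
persist when $\Lambda$ is decreased slightly. The equation shows that $(k'\cosh^m t)' < 0$ before $T$, so $k' < 0$ on $(-\delta,T]$.
Finally, the inequality holds on $[t_1,T]$ because $f(U) < 0$ there. \hfill $\Box$

\section{One-dimensional symmetry}
From now on, a solution means a bounded solution of (\ref{eq:main}) on $\HH^n$. Replacing $u$ by $-u$ and $F(s)$ by $F(-s)$
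interchanges the wells and preserves all hypotheses of Theorem \ref{th:sym}. We therefore concentrate on the well $+1$.
We begin with some standard facts and two comparisons with the layer.

\begin{lemme}
\begin{itemize}
\item[i)] Every solution satisfies $|u| \leq 1$, and $|u| < 1$ unless $u \equiv \pm 1$. The set of solutions is compact in $\mathcal C^2_{\rm loc}$.
\item[ii)] For each $R$ there is a constant $C$ such that $1-u(z) \leq C(1-u(z'))$ for every solution, whenever $\dist(z,z') \leq R$.
\item[iii)] Given $a \in (0,1)$ and $\e > 0$, there is an $R$ such that any solution with $u \geq a$ on $B_R(z)$ has $u(z) > 1-\e$.
\end{itemize}
\label{le:basic}
\end{lemme}
\noindent{\bf Proof:} By elliptic estimates we may compose $u$ with isometries and pass to a limit which attains $\sup u$, or $\inf u$.
Thus $f(\sup u) \leq 0 \leq f(\inf u)$. It follows that $|u| \leq 1$, and that $u \equiv 1$ if $\inf u > 0$. The rest of i) follows
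from elliptic estimates and the strong maximum principle, and iii) follows by compactness. Part ii) is Harnack's inequality. \hfill $\Box$

\medskip

We shall also use monotone iteration, $u_{j+1} = (\kappa - \Delta)^{-1}(\kappa u_j - f(u_j))$ with $\kappa$ large. Started at a continuous weak
subsolution with values in $[-1,1]$, it converges to the least solution above it. Started at such a supersolution, it converges
to a solution which dominates every subsolution with values in $[-1,1]$ lying below the starting function.

Put $\e_1 = \min\{\e(1),1/4\}$, and fix $b_1 \geq 1$ with $U(-b_1) - \e_1 < -1$. By (\ref{eq:strict}), the function
\begin{equation}
W = U(t - b_1) - \e_1
\label{eq:W}
\end{equation}
is a strict subsolution. It is less than $-1$ where $t \leq 0$, and greater than $1/2$ where $t$ is large.

\begin{lemme}
Let $u$ be a solution.
\begin{itemize}
\item[i)] If $D$ is a bounded open set and $u \geq 1-\e_1$ on $\del D \cap \{t > 0\}$, then $u \geq W$ in $D$.
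\item[ii)] If $u \geq 1/2$ on $\{t \geq T\}$ for some $T$, then $u \geq U(t)$ on $\HH^n$.
\item[iii)] If $u \geq U(|t|)$, then $u \equiv 1$.
\end{itemize}
\label{le:slide}
\end{lemme}
\noindent{\bf Proof:} For $c \geq b > 0$ and $\e \leq \e(b)$, the function $W_c = U(t-c) - \e$ is a strict subsolution, so it cannot touch a
solution from below. For i), take $\e = \e_1$. Then $W_c < u$ on $\del D$ for $c \geq b_1$, and on $\overline D$ for large $c$. Now decrease $c$ to $b_1$.

For ii), Lemma \ref{le:basic} shows that $u \to 1$ uniformly as $t \to +\infty$. Hence $u \geq W_c$ for large $c$, and $u - W_c \geq \e/2$
for large $|t|$, locally uniformly in $c$. Suppose that the least $c \geq b$ with $u \geq W_c$ is greater than $b$. Then $u - W_c \to 0$
along a sequence on which $t$ is bounded. Composing with isometries which preserve $t$, we obtain a limiting solution which $W_c$ touches from
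below. This is impossible, so $u \geq W_b$. Let $\e \to 0$ and then $b \to 0$.

For iii), note that $U(|t|) = \max\{U(t),U(-t)\}$ is a subsolution. The least solution above it is invariant under all isometries preserving $|t|$,
so it is an even function $V(t)$, and $V(\infty) = 1$. The quantity $\frac12 (V')^2 - F(V)$ has derivative $-m\tanh t\,(V')^2$. It is
nonpositive at $t = 0$ and tends to $0$ at infinity. Thus $V \equiv 1$, and $u \geq V$. \hfill $\Box$

\begin{prop}
If $u$ is a solution with $|u| < 1$, then $w = U^{-1}(u)$ satisfies $|\nabla w| \leq 1$.
\label{pr:grad}
\end{prop}
\noindent{\bf Proof:} Suppose that $w(z_2) - w(z_1) - \dist(z_1,z_2) > 2b > 0$ for some pair of points. Set $w_1 = U^{-1}(u+\e)$ and
$w_2 = U^{-1}(u-\e)$ wherever these are defined. For small $\e \leq \e(b)$,
\[
S = \sup\, \bigl( w_2(z_2) - w_1(z_1) - \dist(z_1,z_2) \bigr) > 2b.
\]
Since $w_2$ is bounded above and $w_1$ is bounded below, $S$ is finite and all three terms are bounded along a maximizing sequence.
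After replacing $u$ by a limit of its translates, we may assume that $S$ is attained at $(z_1,z_2)$. These points are distinct because $w_2 < w_1$.
Hence $|\nabla w_i| = 1$ at $z_i$.

Put $s_1 = w_1(z_1) + S/2$ and $s_2 = w_2(z_2) - S/2$. Inserting $u = U(w_1) - \e$ and $u = U(w_2) + \e$ in (\ref{eq:main}) and using
(\ref{eq:strict}), we find
\begin{equation}
\Delta w_1(z_1) < m \tanh s_1, \qquad \Delta w_2(z_2) > m \tanh s_2.
\label{eq:two}
\end{equation}
The geodesic from $z_1$ to $z_2$ has length $s_2 - s_1$; parametrize it by $s \in [s_1,s_2]$. Let $e_1,\ldots,e_n$ be a parallel
orthonormal frame along it, with $e_n$ tangent. For each $j$, move $z_1$ and $z_2$ along geodesics with initial velocities $\cosh s_1\, e_j$
and $\cosh s_2\, e_j$. The second derivative of the distance is $0$ for $j = n$. For $j < n$ it is the index form of the Jacobi field
$\cosh s\, e_j$, namely $\sinh s_2\cosh s_2 - \sinh s_1 \cosh s_1$. Summing the second derivative tests over $j$ gives
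\[
\cosh^2 s_2\, \bigl(\Delta w_2(z_2) - m\tanh s_2\bigr) \leq \cosh^2 s_1\, \bigl(\Delta w_1(z_1) - m \tanh s_1\bigr),
\]
which contradicts (\ref{eq:two}). \hfill $\Box$

\subsection{Branching}
We now use the upper half-space model, with $z = (x,y)$, $x > 0$, $y \in \RR^m$, and base point $o = (1,0)$. Gradients and integrals are
hyperbolic unless Lebesgue measure is written explicitly, while $|z|$ is the Euclidean norm. Given a solution $u$ and constants $a \in (0,1)$, $M \geq 1$, let
\[
Y_\lambda = \{ y : |y| \leq M,\ u(\lambda,y) < a\},
\]
and let $N(\lambda)$ be the largest number of points of $Y_\lambda$ at mutual distances at least $5M\lambda$.
For $\alpha > 0$, consider the following property of $F$.
\begin{quote}
$(B_\alpha)$ \ There are $a$ and $M$ such that, for each solution with $u(o) \leq a$, we have $N(\lambda) \geq \lambda^{-\alpha}$ for some $\lambda \in (0,1/2]$.
\end{quote}

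\begin{prop}
If $(B_\alpha)$ holds, then part i) of Theorem \ref{th:sym} holds for $\eta = +1$ with $d = \alpha$.
\label{pr:tree}
\end{prop}
\noindent{\bf Proof:} The solutions with $u(o) \leq a$ form a compact set, and the conditions $u(\lambda,y_j) < a$ are open. So we may always take
$\lambda \geq \lambda_0$, for some fixed $\lambda_0 > 0$.

Let $u$ be a solution. Applying $(B_\alpha)$ after a Euclidean similarity, we assign to each point $(x,y)$ of $\{u \leq a\}$ at least
$\lambda^{-\alpha}$ children $(\lambda x, y_j)$ in the same set. Here $\lambda \in [\lambda_0,1/2]$ depends on the point, $|y_j - y| \leq Mx$,
and $|y_i - y_j| \geq 5M\lambda x$. Attach to $(x,y)$ the closed ball in $\RR^m$ with center $y$ and radius $2Mx$. The balls of the children
lie in that of the parent, and are separated by gaps of at least $M\lambda_0 x$.

Starting from a point $(x_0,y_0)$ with $u \leq a$, these balls define a Cantor set $\mathcal K$. Divide a unit mass equally among the children at
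each step, so that the ball of $(x,y)$ has mass at most $(x/x_0)^\alpha$. Given a subset of $\mathcal K$ of diameter $r > 0$, consider the
smallest ball of the construction which contains it. The subset meets two of the children, so $r \geq M\lambda_0 x$, and its mass is at most $Cr^\alpha$.
Therefore $\dim \mathcal K \geq \alpha$.

If $\xi \in \mathcal K$, the vertical ray from $(x_0,\xi)$ down to $\xi$ stays within a bounded distance of $\{u \leq a\}$. So does every other geodesic ray ending at
$\xi$. By Lemma \ref{le:basic} ii), $u$ does not cluster at $1$ at $\xi$.

Now let $\xi_0 \in \Omega$, and choose coordinates with $\xi_0 = 0$. If $\{u \leq a\}$ accumulates at $\xi_0$, we can start so close to $\xi_0$ that
$\mathcal K \subset \Omega$. Then $\mathcal K \subset X$, contrary to $\dim X < \alpha$. Hence $u > a$ near $\xi_0$, and $u$ tends to $1$ at
$\xi_0$ by Lemma \ref{le:basic} iii). If this is so at every point of $S^{n-1}$ and $u \not\equiv 1$, then $u$ attains its minimum, and we
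need one more step. In that case Lemma \ref{le:slide} ii), applied on both sides of a hyperplane, gives $u \geq U(|t|)$, and Lemma \ref{le:slide} iii) gives
$u \equiv 1$ after all. \hfill $\Box$

\subsection{Reduction to a linear inequality}
Let $\sigma = \max\{m-1,1/2\}$.

\begin{lemme}
Let $a \in (0,1)$ and $\sigma \leq \beta < m$. Let $\Phi: [-1,1] \to [0,1]$ be Lipschitz, nonincreasing, and positive exactly on $[-1,a)$.
Suppose that, for every solution $u$, the function $\phi = \Phi(u)$ satisfies
\[
\Delta\phi + \beta(m-\beta)\phi \geq 0
\]
weakly in $\{u < a\}$. Then $(B_\alpha)$ holds for all $\alpha < \beta$.
\label{le:lin}
\end{lemme}
\noindent{\bf Proof:} By Lemma \ref{le:basic} iii) there is an $R$ such that, whenever $u(o) \leq a$, some $z_1 \in B_R(o)$ has
$\phi(z_1) \geq c := \Phi(a/2)$. Let $t$ be the signed distance from the hyperplane $\{|z| = M\}$, and put $\psi_0 = \sech^\sigma t$. Then
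\[
\Delta\psi_0 = -\sigma\bigl(1 + (m-1-\sigma)\tanh^2 t\bigr)\psi_0 \leq -\sigma(m-\sigma)\psi_0 \leq -\beta(m-\beta)\psi_0.
\]
Fix $M$ so large that $|z| < M$ and $\psi_0 \leq c/2$ on $B_R(o)$.

For $\lambda < e^{-R}$, let $y_1,\ldots,y_N$ be points realizing $N = N(\lambda)$. Every point of $Y_\lambda$ lies within $5M\lambda$ of one of them. Define
\[
\psi = \psi_0 + (26M^2\lambda)^\beta \sum_{j=1}^N \left(\frac{x}{x^2 + |y-y_j|^2}\right)^\beta.
\]
Each term of the sum is annihilated by $\Delta + \beta(m-\beta)$, so $\psi$ is a positive supersolution of this operator. On the boundary of
$D = \{|z| < M,\ x > \lambda\}$, we have $\psi \geq 1$ wherever $\phi > 0$. Since $\operatorname{div}(\psi^2\nabla(\phi/\psi)) \geq 0$
where $\phi > 0$, the maximum principle gives $\phi \leq \psi$ in $D$. At $z_1$ this reads
\[
c \leq c/2 + (26M^2e^R)^\beta\, \lambda^\beta N(\lambda).
\]
Thus $N(\lambda) \geq \lambda^{-\alpha}$ for small $\lambda$. \hfill $\Box$

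\begin{prop}
If $n \geq 3$ and (\ref{eq:adm}) holds, then $(B_\alpha)$ holds for some $\alpha > n-2$.
\label{pr:even}
\end{prop}
\noindent{\bf Proof:} Take $k$ from Lemma \ref{le:k}, and extend it by $1$ to the left and by $0$ to the right. Put $\Phi = k \circ U^{-1}$ and $a = U(T)$.
For a solution $u = U(w)$, the equations (\ref{eq:main}) and (\ref{eq:U}) give
\[
\Delta w = m \tanh w\, |\nabla w|^2 + \frac{f(U(w))}{U'(w)}\,\bigl(1 - |\nabla w|^2\bigr).
\]
Hence, where $-\delta < w < T$, the function $\phi = k(w)$ satisfies
\[
\Delta\phi + \Lambda\phi = \bigl(k'' + m\tanh w\, k' + \Lambda k\bigr)|\nabla w|^2 + \left(k'\,\frac{f(U)}{U'} + \Lambda k\right)\bigl(1-|\nabla w|^2\bigr).
\]
This is nonnegative by (\ref{eq:k}) and Proposition \ref{pr:grad}. Since $\phi$ is locally $\mathcal C^{1,1}$ in $\{w < T\}$ and constant where $w \leq -\delta$,
the inequality holds weakly in $\{u < a\}$. It is trivial when $u \equiv \pm 1$. Because $\Lambda < m-1$, the larger root of $\beta(m-\beta) = \Lambda$
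exceeds $m-1$, and Lemma \ref{le:lin} applies. \hfill $\Box$

\subsection{General potentials}
\begin{prop}
If $n \geq 3$, then $(B_\alpha)$ holds for $0 < \alpha < n-2-\theta$.
\label{pr:gen}
\end{prop}
\noindent{\bf Proof:} We first prove an isoperimetric inequality. Let $Q = \frac12|\nabla u|^2 + F(u)$. Proposition \ref{pr:grad} gives
$|\nabla u|^2 \leq (1+\theta)Q$. The tensor $\mathcal T = Qg - du \otimes du$ is divergence free, and its eigenvalues are at most $Q$ in absolute value.
The unit vector field $\nu = x\del_x$ satisfies $\nabla\nu = -(g - \nu \otimes \nu)$. For a compactly supported Lipschitz function $\omega \geq 0$,
the identity $\int \langle \mathcal T, \nabla(\omega\nu)\rangle = 0$ therefore yields
\[
(m-1-\theta)\int Q\omega \leq \int \bigl(mQ - |\nabla u|^2\bigr)\omega \leq \int Q|\nabla\omega|.
\]
Next let $v = (1-u)^2$. From $\int \operatorname{div}(v\omega\nu) = 0$ and $|\nabla v| \leq v + 2Q$ we obtain
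\[
(m-1)\int v\omega \leq 2\int Q\omega + \int v|\nabla\omega|.
\]
Choose $\beta$ and $\e > 0$ with $\alpha < \beta < \gamma := m-1-\theta-2\e$, and put $\tilde Q = Q + \e v$. The two inequalities combine to give
\begin{equation}
\gamma \int \tilde Q\,\omega \leq \int \tilde Q\, |\nabla\omega|.
\label{eq:iso}
\end{equation}

Take $a = 1/2$. Suppose that $u(o) \leq a$, but $N(\lambda) < \lambda^{-\alpha}$ for all $\lambda \leq 1/2$. We show that $M$ is then bounded
independently of $u$. The set $Y_\lambda$ has Lebesgue measure $O(\lambda^{m-\alpha})$, so
\[
\int_A x^\beta < \infty, \qquad \mbox{where}\ A = \{u < a\} \cap \{|z| < M\}.
\]
For small $\kappa > 0$ we have $(\kappa - \Delta)(1-u) \leq C\, 1_{\{u<a\}}$. Let $G = (\kappa-\Delta)^{-1}$, and let $h$ be the harmonic measure of
$\{|y| > M\}$. Since $h \geq 1/2$ on $\{|z| \geq M\}$, it follows that $1-u \leq C(G1_A + h)$. Now $G$ is symmetric, $Gx^\beta \leq x^\beta/\kappa$,
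and $h = O(x^m)$ on $\{|z| < M/2\}$. As $\tilde Q \leq C(1-u)$, we conclude that
\begin{equation}
\int_{\{|z| < M/2\}} \tilde Q\, x^\beta < \infty.
\label{eq:fin}
\end{equation}

Let $\chi = (1 - 2|z|/M)_+^n$ and $\omega = \min\{x,1/x\}^\beta\chi$. By (\ref{eq:fin}), a cutoff in $\log x$ shows that (\ref{eq:iso}) holds for this $\omega$.
Young's inequality gives
\[
|\nabla\chi| \leq \frac{2nx}{M}\chi^{1-1/n} \leq \frac{\gamma-\beta}{2}\chi + C\left(\frac xM\right)^n.
\]
Since $\tilde Q$ is bounded, (\ref{eq:iso}) becomes
\[
\frac{\gamma-\beta}{2}\int \tilde Q\,\omega \leq \frac{C}{M^n}\int_{\{|z|<M\}} \min\{x,1/x\}^\beta\, dx\, dy,
\]
where $C$ is independent of $u$ and $M$. The right side tends to $0$ as $M \to \infty$. The left side has a uniform positive lower bound for large $M$,
because $v$ is bounded below on $B_1(o)$ by Lemma \ref{le:basic} ii). Hence $(B_\alpha)$ holds once $M$ is large. \hfill $\Box$

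\subsection{The hyperbolic plane}
The next argument works in all dimensions, but we need it only for $n=2$.

\begin{prop}
$(B_\alpha)$ holds for some $\alpha > 0$.
\label{pr:two}
\end{prop}
\noindent{\bf Proof:} Take $a = 1-\e_1$. It suffices to find $M \geq 2$ such that $N(M^{-3}) \geq 2$ for all solutions with $u(o) \leq a$.
If there is none, then for each integer $j \geq 2$ there is a solution $u_j$ with $u_j(o) \leq a$ for which the set $Y_{j^{-3}}$, formed with $M = j$, has diameter at most $5j^{-2}$.
Let $D_j = \{|z| < j,\ x > j^{-3}\}$. Along a subsequence, $u_j$ converges to a solution $u$, and the sets $\del D_j \cap \{u_j < a\}$ accumulate
only at $\infty$ and at most one other point of $S^{n-1}$.

Let $\{t' > 0\}$ be a half-space whose closure in $\overline{\HH^n}$ misses these points, $t'$ being the signed distance from its boundary.
Lemma \ref{le:slide} i) applies to $u_j$ in $D_j$ for large $j$, so $u \geq U(t'-b_1) - \e_1$. Part ii) of that lemma then gives $u \geq U(t')$.
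Choose a hyperplane $\{t = 0\}$ whose closure contains the exceptional points, and let the half-space increase to either side of it.
We find that $u \geq U(|t|)$, so $u \equiv 1$. This contradicts $u(o) \leq a$. \hfill $\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{th:sym}:} Part i) and the lower bounds for $d$ follow from Propositions \ref{pr:tree}, \ref{pr:even},
\ref{pr:gen} and \ref{pr:two}, together with Lemmas \ref{le:E} and \ref{le:adm}, applied to both $F(s)$ and $F(-s)$.

Under the hypothesis of ii), part i) shows that $u$ tends to $1$ on $S_+$. So Lemma \ref{le:slide} ii) gives $u \geq U(t')$ for every
half-space $\{t' > 0\}$ whose closed cap at infinity lies in $S_+$. Letting the cap increase to $S_+$, we obtain $u \geq U(t)$.
The reverse inequality follows by interchanging the wells. \hfill $\Box$

\medskip

The layer for $F(-s)$ is $-U(-t)$. Thus the first case of Lemma \ref{le:adm} always applies to at least one well, as claimed in the introduction.

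\section{Non-symmetric solutions}
To prove Theorem \ref{th:ex}, we construct closed sets which are uniformly mean concave and have few limit points at infinity,
and build supersolutions from their distance functions.

Call a closed set $Z \subset \HH^n$ {\it $r$-concave} if each of its boundary points lies on a piece of smooth hypersurface $\Sigma \subset Z$
with two properties. First, $Z$ contains one side of $\Sigma$ near that point. Second, the mean curvature of $\Sigma$, meaning the divergence of the unit normal
pointing to the other side, is at most $-m\tanh r$. In this case $\rho = \dist(\cdot,Z)$ satisfies
\begin{equation}
\Delta\rho \leq m\tanh(\rho - r)
\label{eq:comp}
\end{equation}
outside $Z$, in the barrier sense and hence weakly. This is the usual Laplacian comparison. It follows from the second variation of a shortest geodesic $[0,\rho] \to \HH^n$ from $Z$,
using the fields $\cosh(s-r)e_j$.

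\begin{lemme}
For $0 < \kappa \leq m$ and $\mu \geq 1$ there is a length $\ell(\kappa,\mu)$, tending to $0$ as $\mu \to \infty$, with the following property.
Let $Z$ be an unbounded closed set whose limit set $K$ is contained in $S_+$, and suppose that $\Delta\rho \leq -\kappa$ weakly in $\{0 < \rho < \ell\}$.
Then the equation $\Delta u = \mu f(u)$ has solutions $u_1$, $u_2$ as in Theorem \ref{th:ex}.
\label{le:super}
\end{lemme}
\noindent{\bf Proof:} Let $V' = \sqrt{2F(V)}$, $V(0) = 0$. Then $V'' = f(V)$, and $V \to \pm 1$ exponentially together with two derivatives. Let $\chi$ be smooth and nondecreasing,
with $\chi = 0$ on $(-\infty,1]$ and $\chi = 1$ on $[2,\infty)$. Put
\[
\tilde V(s) = -1 + \chi(s+S)(1 + V(s)), \qquad \e = \frac{c_0\kappa}{\sqrt\mu}, \qquad S = C_0\log\frac1\e.
\]
We claim that if $c_0$ is small and $C_0$ is large, depending only on $F$ and $n$, then
\[
\tilde V'' - \frac{\kappa}{\sqrt\mu}\tilde V' \leq f(\tilde V + \e) \quad \mbox{on}\ \RR, \qquad \tilde V(S) + \e > 1.
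\]
Indeed, for $|s| \geq s_0$ we have $f(\tilde V+\e) - f(\tilde V) \geq c\e$, while $|\tilde V'' - f(\tilde V)| \leq Ce^{-cS}$.
For $|s| \leq s_0$ we have $\tilde V = V$ and $V' \geq c$, while $f(V+\e) - f(V) = O(\e)$. The last inequality follows from the exponential convergence of $V$.

Set $\ell = 2S/\sqrt\mu$ and
\[
\bar u = \min\bigl\{1,\ \tilde V(\sqrt\mu\,\rho - S) + \e\bigr\}.
\]
This is a weak supersolution. It equals $-1+\e$ near $Z$, and $1$ near $\{\rho \geq \ell\}$. Let $u_1$ and $u_2$ be obtained by monotone iteration
from $\bar u$ and from $\min\{\bar u, U(t)\}$, where $U$ is now the layer for $\mu F$.

Each $\xi \notin K$ has a half-space neighbourhood on which $\bar u = 1$. Form the function $W$ of (\ref{eq:W}) for this half-space.
Then $\max\{W,-1\}$ is a subsolution below $\bar u$, so it lies below $u_1$. If $\xi \in S_+$, we may take the half-space inside $\{t > 0\}$; the subsolution
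then lies below $U(t)$ as well, and hence below $u_2$. By Lemma \ref{le:basic} iii), $u_1$ tends to $1$ off $K$, and $u_2$ tends to $1$ on $S_+ \setminus K$.
Since $u_2 \leq U(t)$, it tends to $-1$ on $S_-$. Both solutions are negative on $Z$, which accumulates at $K$. So $u_1$ is not constant,
and $u_2$ is not a function of $t$. \hfill $\Box$

\medskip

Any compact proper subset of $S^{n-1}$ can be moved into $S_+$ by an isometry, so we may ignore that requirement below.

\medskip

\noindent{\bf Proof of Theorem \ref{th:ex} i):} We use infinitely many widely separated layers; finitely many are glued in \cite{ms}.
Let $r = 1 + \ell(m\tanh 1, 1)$ and $A = e^{2r+1}$. Choose balls in $\RR^m$ inductively. At step $j \geq 0$, add a maximal family of balls $B(y,2^{-j})$
such that the enlarged balls $B(y,2^{-j}A)$ are pairwise disjoint and miss all balls chosen earlier.

The half-spaces over the chosen balls are at mutual distances at least $\log A = 2r+1$. Hence the set $Z$ of points at distance at least $r$
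from all of them is unbounded and $r$-concave. By (\ref{eq:comp}), Lemma \ref{le:super} applies with $\kappa = m\tanh 1$ and $\mu = 1$.
By maximality, every ball of radius $3A2^{-j}$ contains a ball of radius $2^{-j}$ lying inside a chosen one. The complement of the chosen balls
is therefore uniformly porous, and so has dimension less than $m$. It contains $K \setminus \{\infty\}$. \hfill $\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{th:ex} ii):} We may assume that $s < m$. The set $Z$ will be a tree of thin slabs joined by widely spaced necks.
Write the metric as $dt^2 + \cosh^2 t\, g_P$, with coordinates $(t,p) \in \RR \times P$. For a small $h > 0$, let
\[
\varphi(r) = h\, e^{-2m(r-1)_+}.
\]
Fix $p_0 \in P$ and let $r = \dist(p,p_0)$. For $r > 1$ we have $\Delta_P\varphi = (4m^2 - 2m(m-1)\coth r)\varphi \geq 4m\varphi$.
If $h$ is small, the mean curvature of the graph $t = \varphi(r)$, $r > 1$, for the upward normal is therefore
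\begin{equation}
m\varphi - \Delta_P\varphi + O(\varphi^2) \leq -m\varphi.
\label{eq:mc}
\end{equation}

Put $b = 3h/5$. Let $H_{p_0}$ be the closed half-space disjoint from $P$ whose boundary meets the geodesic $\{p = p_0\}$ orthogonally at $t = b$,
and let $R_{p_0}$ be the reflection in this boundary. In the hyperboloid model, the boundary has unit normal $\sinh b\, p_0 + \cosh b\, \mathbf n$, where $\mathbf n$ is the unit
normal of $P$. It follows that $R_{p_0}(t,p) = (t',p')$, where
\[
\sinh t' = \sinh 2b\, \cosh t\, \cosh r - \cosh 2b\, \sinh t.
\]
On the disc $\{t = h,\ r \leq 1\}$ this gives $t' = h(\frac65\cosh r - 1) + O(h^3)$, and $r' = \dist(p',p_0) \leq 1 + O(h)$.
Since $\frac65\cosh 1 - 1 < 0.86$, we can fix $h$ so small that
\begin{equation}
h/10 < t' < \varphi(r') \qquad \mbox{on this disc.}
\label{eq:neck}
\end{equation}

Let $\mathcal N \subset P$ be a maximal $L$-separated set, with $L$ so large that $\delta := \varphi(L)/2 < h/10$. Define
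\[
Z_0 = \{(t,p) : \delta \leq t \leq \varphi(\dist(p,\mathcal N))\}.
\]
For a finite word $\omega = (p_1,\ldots,p_j)$ in $\mathcal N$ with consecutive letters distinct, let $\gamma_\omega = R_{p_1}\cdots R_{p_j}$ and
$H_\omega = R_{p_1}\cdots R_{p_{j-1}}H_{p_j}$. For the empty word, $\gamma_\omega$ is the identity. Let $Z = \bigcup_\omega \gamma_\omega Z_0$.

We next estimate the position of the $H_\omega$. Fix $o' \in P$. The formula for the normals gives
\begin{gather*}
\sinh\dist(o',H_p) = \sinh b\,\cosh\dist(o',p), \\
\cosh\dist(H_p,H_{p'}) = \sinh^2 b\, \cosh\dist(p,p') - \cosh^2 b,
\end{gather*}
the second for distinct $p,p' \in \mathcal N$ and $L$ large, in which case the half-spaces are disjoint. So these distances are at least $\dist(o',p) - c$ and
$\dist(p,p') - c$, with $c$ depending only on $h$. Moreover $\gamma_\omega P \subset H_\omega$ and $H_{\omega p} \subset H_\omega$, and the distance from
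$H_{\omega p}$ to $\del H_\omega$ is $\dist(H_{p_j},H_p)$. Therefore
\[
\rho_\omega := \dist(o',H_\omega) \geq \dist(o',p_1) - c + \sum_{i=2}^j \bigl(\dist(p_{i-1},p_i) - c\bigr).
\]
A ball of radius $R$ in $P$ contains at most $C(1+R)e^{(m-1)R}$ points of $\mathcal N$, with $C$ independent of $L \geq 1$. Since $s > m-1$, we can fix $L$
so large that $\sum_{p' \neq p} e^{-s(\dist(p,p') - c)} \leq 1/2$ for all $p \in \mathcal N$. Then
\begin{equation}
\sum_\omega e^{-s\rho_\omega} < \infty.
\label{eq:sum}
\end{equation}
In particular, the union defining $Z$ is locally finite, and $Z$ is closed.

We claim that $Z$ is $\delta$-concave. The bottom face $\{t = \delta\}$ of $Z_0$ has mean curvature $-m\tanh\delta$ for the downward normal.
By (\ref{eq:neck}), the flat disc over $p_0 \in \mathcal N$ lies in the interior of $R_{p_0}Z_0$, so it contains no boundary point of $Z$.
Every other point of the top face lies on one of the graphs in (\ref{eq:mc}), with $\varphi \geq 2\delta$, and that graph is locally contained in $Z_0$.
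The claim follows, since $Z$ is invariant under all the $\gamma_\omega$. By (\ref{eq:comp}), the hypothesis on $\rho$ in Lemma \ref{le:super} holds with
$\kappa = m\tanh(\delta/2)$ as soon as $\mu$ is so large that $\ell < \delta/2$.

It remains to bound $\dim K$. A point $\xi \in K$ is the limit of points $z_i \in \gamma_{\omega_i}P$. After passing to a subsequence, one of the following occurs.
\begin{itemize}
\item[a)] There is a word $\omega$ such that either $\omega_i = \omega$ for all $i$, or each $\omega_i$ begins with $\omega q_i$, where the letters $q_i$ are distinct.
The half-spaces $H_{\omega q_i}$ have Euclidean diameters tending to $0$ in the ball model, and lie at distance $b$ from $\gamma_\omega P$. In both cases $\xi$ belongs to the sphere
$\del_\infty(\gamma_\omega P)$.
\item[b)] There are arbitrarily long words $\omega$, each of which is an initial segment of infinitely many $\omega_i$. Then $\xi$ lies in the closed cap $\del_\infty H_\omega$
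for each of these words.
\end{itemize}
The spheres in a) are countable in number and have dimension $n-2$. In the ball model centered at $o'$, the cap $\del_\infty H_\omega$ has diameter $O(e^{-\rho_\omega})$.
By (\ref{eq:sum}), the points in b) form a set of $s$-dimensional measure zero. Thus $\dim K \leq s$. \hfill $\Box$

\medskip

\noindent{\bf Proof of Corollary \ref{co:lim}:} Theorem \ref{th:ex} shows that $d(F) < n-1$ and $\limsup_{\mu\to\infty} d(\mu F) \leq n-2$. The matching lower bound is
trivial for $n=2$, and follows from Proposition \ref{pr:gen} and Lemma \ref{le:E} for $n \geq 3$.

For small $\mu$, let $\phi = \frac23(\frac12 - u)_+$. Then $\phi \geq 1/3$ wherever $f(u) > 0$. So $\Delta\phi + \Lambda\phi \geq 0$ in $\{u < 1/2\}$,
with $\Lambda = 2\mu\max_{[-1,0]} f$. The larger root of $\beta(m-\beta) = \Lambda$ tends to $m$ as $\mu \to 0$. Now apply Lemma \ref{le:lin} and
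Proposition \ref{pr:tree} to both wells. \hfill $\Box$

\begin{thebibliography}{99}
\bibitem{an} M. Anderson, Complete minimal varieties in hyperbolic space, Invent. Math. 69 (1982), 477--494.
\bibitem{ax} B. Andrews and C. Xiong, Gradient estimates via two-point functions for elliptic equations on manifolds, arXiv:1808.09615.
\bibitem{bbg} M. Barlow, R. Bass and C. Gui, The Liouville property and a conjecture of De Giorgi, Comm. Pure Appl. Math. 53 (2000), 1007--1038.
\bibitem{bhm} H. Berestycki, F. Hamel and R. Monneau, One-dimensional symmetry of bounded entire solutions of some elliptic equations, Duke Math. J. 103 (2000), 375--396.
\bibitem{bm} I. Birindelli and R. Mazzeo, Symmetry for solutions of two-phase semilinear elliptic equations on hyperbolic space, Indiana Univ. Math. J. 58 (2009), 2347--2368; arXiv:0806.2952.
\bibitem{bj} C. Bishop and P. Jones, Hausdorff dimension and Kleinian groups, Acta Math. 179 (1997), 1--39.
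\bibitem{cem} M. Cavalcante, J. Espinar and D. Mar\'in, On the Dirichlet boundary value problem on Cartan--Hadamard manifolds, arXiv:2601.09930.
\bibitem{dkw} M. del Pino, M. Kowalczyk and J. Wei, On De Giorgi's conjecture in dimension $N \geq 9$, Ann. of Math. 174 (2011), 1485--1569.
\bibitem{fa} A. Farina, Symmetry for solutions of semilinear elliptic equations in $\RR^N$ and related conjectures, Ricerche Mat. 48 (1999), suppl., 129--154.
\bibitem{gss} M. Gonz\'alez, M. S\'aez and Y. Sire, Layer solutions for the fractional Laplacian on hyperbolic space: existence, uniqueness and qualitative properties, arXiv:1212.6830.
\bibitem{lee} S. Lee, A half-space theorem for the Allen--Cahn equation in all dimensions, arXiv:2610.15014.
\bibitem{ms} R. Mazzeo and M. S\'aez, Multiple-layer solutions to the Allen--Cahn equation on hyperbolic space, Proc. Amer. Math. Soc. 142 (2014), 2859--2869.
\bibitem{mo} L. Modica, A gradient bound and a Liouville theorem for nonlinear Poisson equations, Comm. Pure Appl. Math. 38 (1985), 679--684.
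\bibitem{oj} L. Osorio-Acevedo and \'A. Jaramillo, Rigidity and existence of Busemann profiles for the Allen--Cahn equation on Cartan--Hadamard manifolds, arXiv:2608.27257.
\bibitem{pp} A. Pisante and M. Ponsiglione, Phase transitions and minimal hypersurfaces in hyperbolic space, Comm. Partial Differential Equations 36 (2011), 819--849.
\end{thebibliography}

\end{document}
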